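\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathscr{O}}
\newcommand\cV{\mathscr{V}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathscr{P}}
\newcommand\cX{\mathscr{X}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\norm{\mathfrak{N}}
\newcommand\vx{\mathbf{x}}

\begin{document}

\title[Non-anticanonical heights on conic bundles]{Non-anticanonical heights on conic bundles\\ and the determinant method}
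\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frei and Loughran proved the Batyrev--Manin conjecture for the divisors $-K_X+\alpha F$ on a conic bundle surface with $r$ singular fibres when $\alpha>r/3$. We extend this to all positive $\alpha>r/4-4/9$, over any number field. For cubic surfaces with a line, their range $\alpha>1$ becomes $\alpha>29/36$. For conic bundles over $\PP^n$ we remove the hypothesis that the ambient vector bundle splits, and prove the conjecture for all positive $\alpha$ in its scope, apart from an interval of length at most $n+1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Batyrev--Manin conjecture}

Let $X$ be a smooth projective variety over a number field $k$, and let $H$ be the height defined by an adelic metric on a big $\QQ$-divisor $D$. For an open set $U\subset X$ put
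$$N(U,H,B)=\#\{x\in U(k): H(x)\leq B\}.$$
For varieties close to being Fano and suitable $U$, Batyrev and Manin \cite{BM90} predict that this is asymptotic to a constant multiple of $B^{a(D)}(\log B)^{b(D)-1}$, where $a(D)$ and $b(D)$ are geometric invariants.

We consider a conic bundle $\pi:X\to\PP^n$ and the divisors $D=-K_X+\alpha F$. Here $F$ is the pull-back of a hyperplane, and \emph{$\alpha$ always denotes a positive rational number}. The prediction is then
\begin{equation}\label{eq:BM}
N(U,H,B)\sim c_{U,H}B\quad\text{as }B\to\infty,\qquad c_{U,H}>0.
\end{equation}
Call $\alpha$ \emph{admissible} if there is a proper closed subset of $X$, containing the singular fibres, such that \eqref{eq:BM} holds for every height $H$ associated to $-K_X+\alpha F$ and every open $U$ which avoids this subset and has $U(k)\neq\emptyset$. Frei and Loughran \cite{FL} showed, for a large class of conic bundles, that all sufficiently large $\alpha$ are admissible. We lower their thresholds and enlarge their class.

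\subsection{Del Pezzo surfaces and conic bundle surfaces}

For a del Pezzo surface of degree $d$, \cite[Thm.~1.2]{FL} requires $\alpha>1$ if $d\geq3$ and $\alpha>2$ if $d\leq2$.

\begin{theorem}\label{thm:dP}
Let $\pi:X\to\PP^1$ be a conic bundle structure on a del Pezzo surface of degree $d$ over $k$. Let $U$ be the complement of the exceptional curves, and suppose that $U(k)\neq\emptyset$. Then \eqref{eq:BM} holds for every height associated to $-K_X+\alpha F$ as soon as
$$\alpha>0\ \ (d\geq4),\qquad \alpha>\tfrac{29}{36}\ \ (d=3),\qquad \alpha>1\ \ (d=2),\qquad \alpha>\tfrac{47}{36}\ \ (d=1).$$
\end{theorem}

The cases $d\geq4$ and $d=2$ are short deductions from known upper bounds. The other two are instances of our main theorem, which replaces the threshold $(8-K_X^2)/3$ of \cite[Thm.~1.3]{FL}.

\begin{theorem}\label{thm:surface}
Let $\pi:X\to\PP^1$ be any conic bundle surface over $k$. Then $\alpha$ is admissible whenever
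$$\alpha>\frac{8-K_X^2}{4}-\frac49.$$
\end{theorem}

The coefficient $1/4$ cannot be reduced without leaving the scope of the conjecture: there are surfaces with $8-K_X^2$ arbitrarily large on which $-K_X+\alpha F$ is big only for $\alpha>(8-K_X^2)/4-2$. We do not reach the whole conjectural range, and \S\ref{sec:conj} describes what remains.

\begin{example}
Let $X\subset\PP^1\times\PP^2$ be a smooth surface of bidegree $(e,2)$. Then $8-K_X^2=3e$ and $-K_X+\alpha F=\OO_X(\alpha+2-e,1)$. The results of \cite{FL} apply to $\OO_X(a,b)$ when $a>2b>0$. If $e\geq7$, Theorem \ref{thm:surface} proves the Batyrev--Manin conjecture for \emph{every} $\OO_X(a,b)$ with $a\geq0$ and $b>0$. It covers the height from the Segre embedding as soon as $e\geq3$.
\end{example}

Other results in the literature bear on this problem indirectly. An upper bound $O(B^{\kappa+\epsilon})$ for the anticanonical counting function makes every $\alpha>2-2/\kappa$ admissible (Lemma \ref{lem:kappa}). For cubic surfaces over $\QQ$, Salberger's exponent $12/7$ \cite{Sal15} thus gives $\alpha>5/6$, which Theorem \ref{thm:dP} improves. For the special cubic surfaces with three coplanar rational lines, the exponent $4/3$ of Heath-Brown \cite{HB97} and Broberg \cite{Bro01} gives the better range $\alpha>1/2$. For $d=1$ and $k=\QQ$, the exponent $2.87$ recorded in \cite[\S1]{GH} gives $\alpha>1.304$, marginally better than $47/36$. We know of no earlier improvement of \cite[Thm.~1.3]{FL} valid for all conic bundle surfaces.

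\subsection{Higher dimensional conic bundles}

The varieties in \cite[Thm.~3.1]{FL} lie in the projectivisation of a sum of three line bundles. Other vector bundles are left open in \cite[Rem.~3.3]{FL}, because their Cox rings are not understood. Our next result has no such restriction.

\begin{theorem}\label{thm:HD}
Let $X$ be a smooth hypersurface of relative degree $2$ in the projectivisation of any vector bundle of rank $3$ on $\PP^n_k$. If $-K_X+(\alpha-n-1)F$ is big, then $\alpha$ is admissible.
\end{theorem}

Tanimoto \cite[Thm.~8.6]{Tan20} has related upper bounds for conic bundles which have a rational section. For the split bundles $\FF_n(a_0,a_1,a_2)$, whose definition is recalled in \S\ref{sec:conics}, we obtain the following.

\begin{theorem}\label{thm:split}\leavevmode
\begin{enumerate}
\item For a smooth hypersurface of bidegree $(e,2)$ in $\FF_n(a_0,a_1,a_2)$, where $a_0\leq a_1\leq a_2$, every positive $\alpha>a_0+a_1+e$ is admissible.
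\item For a smooth hypersurface of bidegree $(e,2)$ in $\PP^n\times\PP^2$, where $e\geq1$, every $\alpha>e-1/3$ is admissible.
\end{enumerate}
\end{theorem}

For $n=1$, part (1) is \cite[Thm.~3.12]{FL}. Together the two parts lower the threshold $e+2(a_0+a_1+a_2)/3$ of \cite[Thm.~3.1]{FL} by at least $1/3$ whenever it is positive, though our open sets are less explicit. For example, the blow-up of a smooth cubic hypersurface in a line has bidegree $(1,2)$ in $\FF_n(0,0,1)$. Every $\alpha>1$ is therefore admissible for it, whereas \cite[Thm.~3.1]{FL} needs $\alpha>5/3$.

\section{Conic bundles and projective bundles}\label{sec:conics}

\subsection{Conic bundles}

\begin{definition}
A \emph{family of conics} over $\PP^n$ is a smooth variety $X$ cut out, in the bundle of lines in a rank $3$ vector bundle $\cV$ on $\PP^n$, by a non-zero quadratic form $q:\cV\to\cL$ with values in a line bundle.
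\end{definition}

We write $\pi:X\to\PP^n$ for the projection and $X_y$ for its fibres. Every conic bundle over $\PP^n$ has this form \cite[\S2.1]{FL}, but we do not require $\pi$ to be flat.

Twisting $\cV$ by $\OO(j)$ twists $\cL$ by $\OO(2j)$ and $\det\cV$ by $\OO(3j)$. We may therefore assume that $\cL=\det\cV$. By adjunction, $\OO_X(1)$ then has class
$$-K_\pi:=-K_X-(n+1)F.$$
In particular $-K_X+tF$ is ample for large $t$. Write $\cL=\OO(r)$. The discriminant $\Delta=\det q$ is a section of $\cL^3\otimes(\det\cV)^{-2}=\OO(r)$, and it is non-zero by generic smoothness. The adjugate of $q$ is a quadratic form $q^*:\cV^\vee\to\OO$, which vanishes exactly where $q$ has rank at most $1$.

\begin{lemma}\label{lem:rank}
If $q^*$ vanishes at a geometric point of $\PP^n$, then $n\geq2$ and the generic fibre of $\pi$ has no rational point.
\end{lemma}

\begin{proof}
We work over $\bar k$. Near such a point $y$ we have either $q=ux_0^2+q'(x_1,x_2)$ with $u$ a unit, or $q=q'(x_0,x_1,x_2)$, where in both cases $q'$ vanishes at $y$. Put $j=1$ or $j=2$ accordingly. Let $q'_t$ be the derivative of $q'$ along a tangent vector $t$ at $y$. Since $X$ is smooth, the forms $q'_t$ have no common zero in $\PP^j$. Hence $n\geq2$, and
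$$W=\{(t,x)\in\PP^{n-1}\times\PP^j: q'_t(x)=0\}$$
is a projective bundle over $\PP^j$. The map $W\to\PP^{n-1}$ has no rational section. Indeed, for $j=1$ it has degree $2$ and $W$ is integral. For $j=2$ the Picard group of $W$ is generated by the two hyperplane classes, both of which have even degree on the fibres.

Thus $q'_t$ is anisotropic over $\bar k(\PP^{n-1})$, the residue field of the valuation $\ord_y$. It follows that $q'$ takes values of odd order on all non-zero vectors over $\bar k(\PP^n)$. As $ux_0^2$ is zero or has even order, $q$ is anisotropic.
\end{proof}

When $n=1$, the form $\Delta$ is squarefree \cite[Lem.~2.2]{FL}, there are $r=8-K_X^2$ singular geometric fibres, and each consists of two $(-1)$-curves.

\begin{lemma}\label{lem:sections}
Let $n=1$.
\begin{enumerate}
\item Only finitely many sections of $\pi$ over $\bar k$ have negative self-intersection.
\item Let $C$ be a section over $k$ with $C^2\in\{0,1\}$, and let $E$ be the sum of the components of singular fibres which miss $C$. Then contracting $E$ gives the Hirzebruch surface of index $C^2$, and
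$$E\sim 2C+(2-C^2)F+K_X.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If distinct sections $C,C'$ meet the same component of every fibre, then $C-C'$ is numerically a multiple of $F$. Hence $C^2+C'^2=2C\cdot C'\geq0$, which gives (1). A section of the Hirzebruch surface of index $m$ has self-intersection $-m$ or $m+2i$ with $i\geq0$. This identifies the surface in (2). Its anticanonical class is $2C+(2-C^2)F$, which pulls back to $-K_X+E$.
\end{proof}

\subsection{Projective bundles}

As in \cite[\S2.2]{FL}, let $\FF_n(a_0,a_1,a_2)$ be the bundle of rank one quotients of $\OO(a_0)\oplus\OO(a_1)\oplus\OO(a_2)$ on $\PP^n$. Let $x_0,x_1,x_2$ be its fibre coordinates and $\xi$ its relative hyperplane class. A hypersurface $X$ has bidegree $(e,2)$ if its class is $eF+2\xi$. Then $-K_\pi=\xi-(a_0+a_1+a_2+e)F$. Since $x_2$ is a section of $\xi-a_2F$, we have
\begin{equation}\label{eq:x2}
\{x_2=0\}\sim-K_\pi+(a_0+a_1+e)F.
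\end{equation}

\section{Proof of results}

\subsection{Statement}

We deduce Theorem \ref{thm:surface} from a criterion involving the volume $\vol(D)=\limsup_{m\to\infty}2h^0(X,mD)/m^2$.

\begin{theorem}\label{thm:vol}
Let $\pi:X\to\PP^1$ be a conic bundle surface over $k$. Then $\alpha$ is admissible if, for some rational $0<\lambda\leq1/2$,
$$\vol\bigl(-K_X+(\alpha-2+2\lambda)F\bigr)>9\lambda^2.$$
\end{theorem}

The limiting case $\lambda=0$ is Theorem \ref{thm:HD} for $n=1$.

\subsection{Proof strategy}

Following \cite{FL}, we sum the asymptotic formulae for the individual fibres. The uniform bound for a fibre has two terms: one is linear in $B$, and the other allows for a few unexpectedly small points.

To control the linear term we prove a variant of the bound of Browning and Swarbrick Jones \cite[Thm.~2.3]{BSJ14} which treats all places alike. The subdivision of the local points comes from Heath-Brown \cite{HB97} at the finite places, and from Browning and Heath-Brown \cite{BHB18} at the real place. We estimate the resulting coefficient by invariant theory, using the principle that semistability implies height inequalities (cf.\ Bost \cite{Bos94}).

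The second term is counted once for every fibre in \cite{FL}. For surfaces we show that few fibres contain a small point. The tool is Heath-Brown's $p$-adic determinant method \cite{HB02}, carried over to number fields by Broberg \cite{Bro04}. The device of changing a composite modulus one prime at a time is Salberger's \cite{Sal23}, as is the resulting exponent $3/\sqrt{d}$ for surfaces of degree $d$. We need these arguments for nef $\QQ$-divisors, together with a count of the points on all the auxiliary curves, so we give full proofs.

\subsection{Heights}

Absolute values $|\cdot|_v$ are normalised to scale Haar measure on $k_v$, and are extended to $\bar k_v$. Thus $\PP^n(k)$ has $O(Y^{n+1})$ points whose standard height $H(y)$ is at most $Y$. We write $\norm$ for the ideal norm and $H_G$ for a height associated to a $\QQ$-divisor $G$. If $G$ is effective, then $H_G\gg1$ outside its support.

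Let $S$ be a sufficiently large finite set of places, including those above $2$ and $\infty$. Vector bundles carry adelic norms $\|\cdot\|_v$, given outside $S$ by models over the ring $\OO_S$ of $S$-integers. We take
$$H_{-K_\pi}(x)=\prod_v\|\vx\|_v,\qquad H_{-K_X}(x)=H_{-K_\pi}(x)H(y)^{n+1},$$
where $y=\pi(x)$ and $\vx\in\cV_y$ represents $x$. Implied constants may depend on $k$, $X$, the divisors, the norms and $\epsilon$. The symbols $\ll_v$ and $\asymp_v$ indicate constants which may also depend on $v$, but equal $1$ for almost all $v$.

For $y,y'\in\PP^1(\bar k_v)$ put
$$d_v(y,y')=\frac{|y_0y_1'-y_1y_0'|_v}{\max_i|y_i|_v\max_i|y'_i|_v}.$$

\begin{lemma}\label{lem:spacing}
Let $\rho_v>0$, with $\rho_v=1$ for almost all $v$. A set of points in $\PP^1(k)$ of height at most $Y$, any two of which satisfy $d_v\leq\rho_v$ for all $v$, has $O(1+Y^2\prod_v\rho_v)$ elements.
\end{lemma}

\begin{proof}
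Put $R=1+Y^2\prod_v\rho_v$ and fix an archimedean place $w$. The set is a union of $O(R)$ subsets on which $d_w\leq\rho_w/R$. Each has at most one element, since distinct points satisfy $\prod_vd_v\geq Y^{-2}$ by the product formula.
\end{proof}

\subsection{Fibration}

Let $X$ be a family of conics over $\PP^n$, and let $y\in\PP^n(k)$ with $\Delta(y)\neq0$. Put
$$A(y)=\prod_v\|q^*(y)\|_v^{-1}.$$
If $q^*$ vanishes nowhere, then $A(y)\ll1$. By Lemma \ref{lem:rank} this applies when $n=1$.

For each $v$ there is a basis $e_0,e_1,e_2$ of $\cV_y\otimes k_v$ in which $\|\vx\|_v\asymp_v\max_i|x_i|_v$ and
\begin{equation}\label{eq:diag}
q=(c_0x_0^2+c_1x_1^2+c_2x_2^2)\,e_0\wedge e_1\wedge e_2,\qquad |c_2|_v\leq|c_1|_v\leq|c_0|_v\ll_v1.
\end{equation}
To see this, start from any basis with the first property. Among its vectors and their pairwise sums choose one on which $q$ is largest, complete the square, and repeat. The changes of basis and their inverses are bounded independently of $y$. In these coordinates
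$$\|\Delta(y)\|_v\asymp_v|c_0c_1c_2|_v,\qquad\|q^*(y)\|_v\asymp_v|c_0c_1|_v.$$

\begin{lemma}\label{lem:conic}
For all $W>0$ we have $N(X_y,H_{-K_\pi},W)\ll H(y)^\epsilon\bigl(1+WA(y)^{1/2}\bigr)$.
\end{lemma}

\begin{proof}
Let $S_y$ consist of $S$ and the places with $\|\Delta(y)\|_v<1$. For $v\in S_y$ use the coordinates \eqref{eq:diag}, and put
$$\ell_\pm=x_0\pm\sqrt{-c_1/c_0}\,x_1,\qquad\rho=|c_2/c_0|_v.$$
Then $\|\Delta(y)\|_v\ll_v\rho\leq1$. Scale a point of $X_y(k_v)$ so that $\max_i|x_i|_v=1$. We have $|\ell_\pm|_v\ll_v1$ and $|\ell_+\ell_-|_v\leq\rho$. With $\mu_v=\max\{\rho,|\ell_+|_v\}$ it follows that
\begin{equation}\label{eq:cell}
|\ell_+|_v\leq\mu_v,\qquad|\ell_-|_v\ll_v\rho/\mu_v.
\end{equation}
Partition $X_y(k)$ into cells according to the values of the $\mu_v$, taken up to a factor $2$ when $v\in S$. There are $O(\log 2H(y))$ possibilities at each $v\in S$, and $O(\ord_v\Delta(y))$ at each other place of $S_y$. By the divisor bound there are $O(H(y)^\epsilon)$ cells.

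Let $b$ be the bilinear form associated to $q$, and let $x\neq x'$ lie in one cell. Then $b(\vx,\vx')\neq0$, as $X_y$ contains no line. By \eqref{eq:cell},
$$\frac{\|b(\vx,\vx')\|_v}{\|\vx\|_v\|\vx'\|_v}\ll_v|c_2|_v\asymp_v\frac{\|\Delta(y)\|_v}{\|q^*(y)\|_v}$$
for $v\in S_y$, and this holds trivially at the other places. If $x$ and $x'$ are also congruent modulo a prime $\fp\notin S_y$, then the left side is at most $\norm\fp^{-2}$ at $\fp$, because $2b(\vx,\vx')=-q(\vx-\vx')$. Both $b(\vx,\vx')$ and $\Delta(y)$ are non-zero elements of $\cL_y$, so the product formula gives
$$\norm\fp^2\ll A(y)H_{-K_\pi}(x)H_{-K_\pi}(x').$$
Choose $\fp\notin S_y$ whose norm exceeds a large multiple of $WA(y)^{1/2}$, and satisfies $\norm\fp\ll WA(y)^{1/2}+H(y)^\epsilon$. In each cell, the points of height at most $W$ then have distinct reductions on a conic with $\norm\fp+1$ points.
\end{proof}

\begin{lemma}\label{lem:GIT}
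Let $\tau\geq0$ be rational, and suppose that a positive multiple of $-K_\pi+\tau F$ is effective. Then $A(y)\ll H(y)^{2\tau}$ on a dense open subset of $\PP^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank} we may assume that the generic fibre has no rational point, since otherwise $A(y)\ll1$. Let $s$ be a non-zero section of $m(-K_\pi+\tau F)$, where $m$ and $m\tau$ are integers.

Call a basis $f_0,f_1,f_2$ of a geometric fibre of $\cV$ \emph{standard} if
$$q(z_0f_0+z_1f_1+z_2f_2)=(z_0^2+z_1^2+z_2^2)\,f_0\wedge f_1\wedge f_2.$$
Over $\{\Delta\neq0\}$ the standard bases form a torsor under $\mathrm{SO}_3$. In such a basis, $s$ becomes a section of $\OO(m)$ on the fixed conic $C_0:z_0^2+z_1^2+z_2^2=0$, with values in the fibre of $\OO(m\tau)$. Geometrically, the action of $\mathrm{SO}_3$ on $H^0(C_0,\OO(m))$ is that of $\mathrm{SL}_2/\{\pm1\}$ on binary forms of degree $2m$.

On the geometric generic fibre, $s$ has no zero of multiplicity greater than $m$, for such a zero would be unique and hence rational. By Hilbert's criterion \cite[\S4.1]{MFK}, a binary form of degree $2m$ with this property is semistable. So there is a homogeneous $\mathrm{SO}_3$-invariant polynomial $I$ over $k$, of some degree $j>0$, with $I(s)\neq0$. By invariance, $I(s)$ descends to a non-zero section of $\OO(jm\tau)$ over $\{\Delta\neq0\}$.

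Now fix $y$ and $v$, and choose square roots of the $c_i$ in \eqref{eq:diag}. The basis
$$f_0=\sqrt{c_1}\sqrt{c_2}\,e_0,\qquad f_1=\sqrt{c_0}\sqrt{c_2}\,e_1,\qquad f_2=\sqrt{c_0}\sqrt{c_1}\,e_2$$
is standard, and $\|f_i\|_v\ll_v\|q^*(y)\|_v^{1/2}$. As $s$ is a global section on the projective variety $X$, we have $\|s(\vx)\|_v\ll_v\|\vx\|_v^m$ for every isotropic $\vx\in\cV_y\otimes\bar k_v$. The coefficients of $s$ in the standard basis are fixed linear combinations of its values at $2m+1$ fixed points of the cone over $C_0$. Hence
$$\|I(s)(y)\|_v\ll_v\|q^*(y)\|_v^{jm/2}.$$
If $I(s)(y)\neq0$, the product over all $v$ gives $H(y)^{-jm\tau}\ll A(y)^{-jm/2}$.
\end{proof}

Let $U$ be a dense open subset of $X$ on which $\Delta\neq0$. For $Y\geq1$ and $T>0$, let $M(Y,T)$ be the number of $x\in U(k)$ with
\begin{equation}\label{eq:box}
Y\leq H(\pi(x))<2Y,\qquad H_{-K_X}(x)\leq T,
\end{equation}
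and let $\Phi(Y,T)$ be the number of fibres containing such a point. Lemma \ref{lem:conic} yields
\begin{equation}\label{eq:M}
M(Y,T)\ll Y^\epsilon\Biggl(\Phi(Y,T)+\frac{T}{Y^{n+1}}\sum_{\substack{y\in\pi(U)(k)\\ Y\leq H(y)<2Y}}A(y)^{1/2}\Biggr).
\end{equation}
In particular,
\begin{equation}\label{eq:M1}
M(Y,T)\ll Y^\epsilon\bigl(\Phi(Y,T)+T\bigr)\qquad\text{if }n=1.
\end{equation}

\begin{lemma}\label{lem:sum}
Suppose that $M(Y,T)\ll TY^{\alpha_0+\epsilon}$ for all $Y\geq1$ and $T,\epsilon>0$. Then every $\alpha>\alpha_0$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis persists when $U$ is shrunk. Let $H$ be associated to $-K_X+\alpha F$. It restricts to an anticanonical height on each smooth fibre. By \cite[Cor.~6.2.18]{Pey95}, as in \cite[Thm.~3.11]{FL}, we have $N(X_y\cap U,H,B)=(c_y+o(1))B$. Here $c_y>0$ is Peyre's constant if $X_y\cap U$ has a rational point, and $c_y=0$ otherwise.

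Since $H(x)\asymp H_{-K_X}(x)H(\pi(x))^\alpha$, a dyadic summation shows that the fibres with $H(y)\geq Y_0$ contribute $O(BY_0^{(\alpha_0-\alpha)/2})$ to $N(U,H,B)$. Letting first $B$ and then $Y_0$ tend to infinity, we find that $\sum_yc_y$ converges and equals $\lim N(U,H,B)/B$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $n=1$ and $\kappa\geq1$. If $N(U,H_{-K_X},T)\ll T^{\kappa+\epsilon}$ for all $T,\epsilon>0$, then every $\alpha>2-2/\kappa$ is admissible.
\end{lemma}

\begin{proof}
We have $\Phi(Y,T)\ll\min\{T^{\kappa+\epsilon},Y^2\}\leq TY^{2-2/(\kappa+\epsilon)}$. Now apply \eqref{eq:M1} and Lemma \ref{lem:sum}.
\end{proof}

\subsection{Conic bundle surfaces}

In this subsection $n=1$. The following is our main estimate.

\begin{proposition}\label{prop:main}
Let $U_0\subset X$ be the complement of the singular fibres and of the geometric sections of negative self-intersection. Let $P$ be a nef $\QQ$-divisor with $P^2\geq9/4$. Let $1\leq Q\leq Y$ and $0<T\leq Y^2$. Suppose that $\cP\subset U_0(k)$ has at most one point in each fibre, and that its points satisfy \eqref{eq:box} and $H_P(x)\ll Q$. Then
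$$\#\cP\ll Y^\epsilon(QY+T).$$
\end{proposition}

We may assume that $Y$ is large in terms of $\epsilon$. Since $-K_X+tF$ is ample for large $t$, the points of $\cP$ have height at most $Y^{O(1)}$ with respect to any fixed divisor. Fix a smooth projective model $\cX$ of $X$ over $\OO_S$, and measure degrees by a fixed ample divisor $G_0$. As $X$ is geometrically rational, curves of bounded degree lie in finitely many divisor classes.

\begin{lemma}\label{lem:det}
Let $V$ be either $X$ or a geometrically integral curve in a fixed divisor class, and put $j=\dim V$. Let $G$ be a nef $\QQ$-divisor with $G^j\cdot V\geq(1+1/j)^j$. Let $R\geq1$, and let $\fq\subset\OO_S$ be a squarefree ideal with $\norm\fq\geq RY^\epsilon$. Fix a point of $\cX(\OO_S/\fq)$ along which the closure of $V$ is smooth over $\OO_S$.

Then the points $x\in\cP\cap V$ with this reduction and with $H_G(x)\ll R$ lie on an effective divisor of degree $O(1)$ which does not contain $V$.
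\end{lemma}

\begin{proof}
Put $G'=G+\eta G_0$, where the rational number $\eta>0$ is so small that $H_{G'}(x)\ll RY^{\epsilon/2}$ for our points. Then $G'$ is ample and $G'^j\cdot V>(1+1/j)^j$. For large divisible $m$, the restriction of $H^0(X,mG')$ to $V$ has dimension $N\sim(G'^j\cdot V)m^j/j!$, and $N$ depends only on $m$ and the class of $V$. List the monomials in $j$ variables by increasing degree, and let $w$ be the sum of the degrees of the first $N$. Then
$$w\sim\frac{j}{j+1}(j!)^{1/j}N^{1+1/j},\qquad\frac{w}{mN}\longrightarrow\frac{j}{j+1}(G'^j\cdot V)^{1/j}>1.$$
Fix $m$ with $w\geq mN$, and a basis of $H^0(X,mG')$ whose members extend to $\cX$. From it choose $s_1,\dots,s_N$ which are linearly independent on $V$.

Take any $x_1,\dots,x_N$ among our points and put $\Theta=\det(s_i(x_l))$. Clearly $\|\Theta\|_v\ll_v1$. For $\fp\mid\fq$, smoothness allows us to expand the $s_i|_V$ on the residue disc as power series over $\OO_\fp$ in $j$ parameters, each of which is divisible by $\fp$ at every $x_l$. Expand $\Theta$ multilinearly. A non-zero term involves $N$ distinct monomials, so $\|\Theta\|_\fp\leq\norm\fp^{-w}$. If $\Theta\neq0$, the product formula now gives
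$$\norm\fq^{\,w}\ll\prod_{l=1}^NH_{G'}(x_l)^m\ll(RY^{\epsilon/2})^{mN},$$
which is false for large $Y$. So all these determinants vanish, and a non-trivial linear combination of the $s_i$ vanishes at all our points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
It suffices to prove the bound with $Y^{6\epsilon}$ in place of $Y^\epsilon$.

\smallskip
\emph{Step 1: one curve through each point.}
Put $J=1+\lceil\log Q/(\epsilon\log Y)\rceil$, so that $J\ll1$. Fix $J+J_0$ primes with norms in $[Y^\epsilon,2Y^\epsilon]$, where the constant $J_0$ will be chosen in Step 2. A \emph{modulus} is a product of $J$ distinct primes from this set. There are $O(1)$ moduli $\fq$, and they satisfy
$$QY^\epsilon\leq\norm\fq\ll QY^{2\epsilon},\qquad\#\cX(\OO_S/\fq)\ll\norm\fq^2.$$
Apply Lemma \ref{lem:det} with $V=X$, $G=P$ and $R=Q$. For each modulus $\fq$ and each residue class, it gives $O(1)$ integral curves over $\bar k$, of bounded degree, which cover the points of $\cP$ in that class. Altogether there are $O(Q^2Y^{4\epsilon})$ curves. For $x\in\cP$, let $C_\fq(x)$ be one of the curves attached to its class which contains $x$.

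Suppose that $\fq$ and $\fq'$ differ in one prime. There are $O(Q^2Y^{6\epsilon})$ classes modulo their least common multiple. Each contains $O(1)$ points with $C_\fq(x)\neq C_{\fq'}(x)$, because two distinct integral curves of bounded degree have $O(1)$ common points. Discard all such points. Any two moduli are joined by a chain of changes of one prime, so for every remaining point $C(x)=C_\fq(x)$ is independent of $\fq$.

Let $c\geq1$ bound the intersection numbers of all curves of the degrees in question. Discard also those $x$ which are singular on $C(x)$, and those for which $C(x)$ contains at most $c$ points of $\cP$. In total we have lost $O(Q^2Y^{6\epsilon})$ points, which is satisfactory as $Q\leq Y$.

\smallskip
\emph{Step 2: bad primes.}
Let $x$ be a remaining point and $C=C(x)$. As $C$ contains more than $c$ points of $\cP$, it dominates $\PP^1$ and coincides with its Galois conjugates. Moreover, it is the only member of $|C|$ through $c+1$ of these points. By Cramer's rule, $C$ is therefore defined by a section $g$ whose coordinates in a fixed basis are algebraic integers with all conjugates bounded by $Y^{O(1)}$.

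The differential $dg(x)$ is a non-zero vector in the fibre of $\Omega^1_X\otimes\OO_X(C)$ at a point of height $Y^{O(1)}$. Hence the primes modulo which it vanishes divide a non-zero rational integer of size $Y^{O(1)}$. At every other prime outside $S$, the closure of $C$ is smooth at the reduction of $x$.

If $C$ is a section with $C^2\in\{0,1\}$, let $E$ be as in Lemma \ref{lem:sections}. On each geometric component of $E$, the bundle $\OO_X(C)$ is trivial and $g$ is a non-zero constant. So the primes above which the closures of $C$ and $E$ meet divide a non-zero rational integer $m_C$ of size $Y^{O(1)}$.

Call the primes of these two kinds \emph{bad} for $x$. None of the exponents above depends on $J_0$. We may thus choose $J_0$ so that at most $J_0$ bad primes have norm at least $Y^\epsilon$. Then every remaining $x$ has a modulus free of bad primes. It suffices to count the points for which this is one given modulus $\fq$. There are $O(\norm\fq^2)$ possibilities for the pair consisting of the class of $x$ modulo $\fq$ and the curve $C$.

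\smallskip
\emph{Step 3: curves with $F\cdot C\geq2$.}
Fix $J_0+1$ further primes $\fp$ with $\norm\fp\asymp Y^{1+2\epsilon}/Q$. At least one of them is not bad for $x$. The reduction of $C$ modulo $\fp$ has $O(\norm\fp)$ rational points. Apply Lemma \ref{lem:det} to the ideal $\fq\fp$, with $V=C$, $G=F$ and $R=Y$. It shows that each smooth residue class on $C$ contains $O(1)$ points of $\cP$. The total contribution is therefore
$$\ll\norm\fq^2\,\norm\fp\ll QY^{1+6\epsilon}.$$

\smallskip
\emph{Step 4: sections with $C^2\geq2$.}
The Hodge index theorem gives $P\cdot C\geq(2P^2)^{1/2}>2$. By Lemma \ref{lem:det} with $V=C$, $G=P$ and $R=Q$, each pair from Step 2 accounts for $O(1)$ points. The total is $O(Q^2Y^{4\epsilon})$.

\smallskip
\emph{Step 5: the other sections.}
By the definition of $U_0$, we now have $C^2\in\{0,1\}$. Let $\mathfrak a\subset\OO_S$ be an ideal coprime to $m_C$, and let $R>0$. We claim that the number of $x\in\cP\cap C$ with $H_E(x)\geq R$, lying in a given class modulo $\mathfrak a$, is
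\begin{equation}\label{eq:section}
\ll Y^\epsilon\Bigl(1+\frac{Y^2}{R\,\norm\mathfrak a}\Bigr).
\end{equation}

If $E=0$, this is Lemma \ref{lem:spacing}. Otherwise let $s_E$ define $E$ and put $\rho_v=\|s_E(x)\|_v$, so that $\prod_v\rho_v^{-1}\asymp H_E(x)\leq Y^{O(1)}$. Outside $S$ we have $\rho_v=1$ unless $v\mid m_C$. The number of ideals of norm at most $Y^{O(1)}$ which are composed of primes dividing $m_C$ is $O(Y^{\epsilon/4})$. Hence there are $O(Y^{\epsilon/2})$ possibilities for $(\rho_v)_v$, if we record $\rho_v$ only up to a factor $2$ for $v\in S$.

Since $s_E$ divides $\pi^*\Delta$, we have $\|\Delta(\pi(x))\|_v\ll_v\rho_v$. As $\Delta$ is squarefree, it has a root $\theta_v\in\PP^1(\bar k_v)$ with $d_v(\pi(x),\theta_v)\ll_v\rho_v$. There are $O(Y^{\epsilon/2})$ choices for these roots at the places in $S$ or dividing $m_C$. Once all choices are fixed, any two of the points $\pi(x)$ satisfy $d_v\ll_v\rho_v$ for every $v$, and they are congruent modulo $\mathfrak a$. Lemma \ref{lem:spacing} now proves \eqref{eq:section}.

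By Lemma \ref{lem:sections} and \eqref{eq:box},
\begin{equation}\label{eq:HE}
H_E(x)\gg H_C(x)^2\,Y^{2-C^2}/T.
\end{equation}
Suppose first that $C^2=1$. Then $C-F$ is the class of the total transform of the negative section of the Hirzebruch surface. This effective divisor misses $U_0$, so $H_C(x)\gg Y$ and $H_E(x)\gg Y^3/T\geq Y$. By \eqref{eq:section} with $\mathfrak a=\fq$, the total contribution is
$$\ll\norm\fq^2\,Y^\epsilon(1+Y/\norm\fq)\ll QY^{1+5\epsilon}.$$

Finally suppose that $C^2=0$. Then $C$ is the fibre over a point $z\in\PP^1(k)$ of one of $O(1)$ fixed morphisms $X\to\PP^1$, and $H(z)\asymp H_C(x)\leq Y^{O(1)}$. By \eqref{eq:HE} and \eqref{eq:section} with $\mathfrak a=(1)$, the curve $C$ contains $O(Y^\epsilon(1+T/H(z)^2))$ points of $\cP$. There are $O(Q^2Y^{4\epsilon})$ curves, and the sum of $H(z)^{-2}$ over the relevant $z$ is $O(\log Y)$. The total is $O(Q^2Y^{5\epsilon}+TY^{2\epsilon})$, which completes the proof.
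\end{proof}

\subsection{Proof of Theorem \ref{thm:vol}}

By continuity of the volume there is a rational $0<\alpha_0<\alpha$ such that
$$D=-K_X+(\alpha_0-2+2\lambda)F$$
has volume at least $9\lambda^2$. Let $D=D_++D_-$ be its Zariski decomposition. Thus $D_+$ is nef, $D_-$ is effective and $D_+^2=\vol(D)$ \cite[\S2.3.E]{Laz04}. By uniqueness the decomposition is defined over $k$. Put $P=D_+/(2\lambda)$, so that $P^2\geq9/4$. As $D$ is big, there is a dense open $U\subset U_0$ on which $H_D\gg1$ and $H_{D_+}\ll H_D$.

Given $Y$ and $T$, define $Q$ by
$$TY^{\alpha_0}=Q^{2\lambda}Y^{2-2\lambda}.$$
A point of $U(k)$ satisfying \eqref{eq:box} has $H_D(x)\ll Q^{2\lambda}$, and hence $H_P(x)\ll Q$. There are no such points unless $Q\gg1$.

If $Q>Y$, then trivially $\Phi(Y,T)\ll Y^2\leq TY^{\alpha_0}$. If $1\ll Q\leq Y$, then $T\leq Y^2$. Choose one point in each fibre counted by $\Phi(Y,T)$, and apply Proposition \ref{prop:main} with $\max\{1,Q\}$ in place of $Q$. This gives
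$$\Phi(Y,T)\ll Y^\epsilon(QY+T)\ll TY^{\alpha_0+\epsilon},$$
because $QY\leq Q^{2\lambda}Y^{2-2\lambda}$ when $\lambda\leq1/2$. The theorem follows from \eqref{eq:M1} and Lemma \ref{lem:sum}. \qed

\subsection{Proof of Theorem \ref{thm:surface}}

Take $\lambda=4/9$ and $D=-K_X+(\alpha-10/9)F$. Since $D\cdot F=2$ and $F$ is nef, Serre duality gives $h^2(X,mD)=0$ for divisible $m>0$. By Riemann--Roch and the hypothesis on $\alpha$,
$$\vol(D)\geq D^2=K_X^2+4\alpha-\frac{40}9>\frac{16}9=9\lambda^2.$$
Now apply Theorem \ref{thm:vol}. \qed

\subsection{Proof of Theorem \ref{thm:dP}}

For $d=3$ and $d=1$, the stated $\alpha$ are admissible by Theorem \ref{thm:surface}. In the other degrees we use Lemma \ref{lem:kappa}. Its hypothesis is known on a dense open set with $\kappa=2$ if $d=2$ \cite[Thm.~1.3]{BSJ14}. It is known with $\kappa=1$ if $d=4$ \cite[Thm.~1.1]{BSJ14}, if $d=5$ \cite[Thm.~1.3]{GH}, and if $d\geq6$, when $X$ is toric \cite{BT98a}.

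It remains to restore the finitely many removed curves which meet $U$. A smooth fibre adds its Peyre constant to $c_{U,H}$. A curve which is not geometrically irreducible has finitely many rational points. Any other such curve $C$ has $F\cdot C\geq1$. As it is not exceptional, either $-K_X\cdot C\geq2$, or $-K_X\cdot C=1$ and $d=1$. In both cases its degree $\delta=(-K_X+\alpha F)\cdot C$ exceeds $2$, so it contains $O(B^{2/\delta})=o(B)$ points of height at most $B$. \qed

\subsection{Proof of Theorem \ref{thm:HD}}

Bigness is an open condition, so $-K_\pi+\tau F$ is big for some rational $0\leq\tau<\alpha$. Choose a dense open $U$ on which $H_{-K_\pi+\tau F}\gg1$ and over which Lemma \ref{lem:GIT} applies. If a point of $U(k)$ satisfies \eqref{eq:box}, then $Y^{n+1}\ll TY^\tau$. Hence $\Phi(Y,T)\ll TY^\tau$. By Lemma \ref{lem:GIT}, the second term in the bracket in \eqref{eq:M} is also $O(TY^\tau)$. Lemma \ref{lem:sum} completes the proof. \qed

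\subsection{Proof of Theorem \ref{thm:split}}

If $\alpha>a_0+a_1+e$, then $-K_\pi+\alpha F$ is a positive combination of the effective divisor \eqref{eq:x2} and an ample divisor $-K_\pi+tF$. It is therefore big, and (1) follows from Theorem \ref{thm:HD}.

For $n=1$, part (2) follows from Theorem \ref{thm:surface}, since $8-K_X^2=3e$. Let $n\geq2$. We show that both terms in \eqref{eq:M} are $O(TY^{e-1/3+\epsilon})$ for suitable $U$. We use the trivial bound $O(Y^{j+1})$ for the number of points of height at most $Y$ on a $j$-dimensional subvariety of $\PP^n$ of bounded degree.

Put $Z=TY^{e-n-1}$. As $-K_X=\OO_X(n+1-e,1)$, a point $(y,z)\in\PP^n\times\PP^2$ satisfying \eqref{eq:box} has $H(z)\ll Z$. After shrinking $U$, each $z$ confines $y$ to a hypersurface of degree $e$. Hence
$$\Phi(Y,T)\ll\min\{Z^3Y^n,Y^{n+1}\}\leq ZY^{n+2/3}=TY^{e-1/3}.$$

For the second term, view $q$ and $q^*$ as rational maps $\PP^n\dashrightarrow\PP^5$. Then
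$$A(y)\asymp H(y)^{2e}/H(q^*(y)).$$
At a base point of $q$, the derivatives of $q$ are conics without a common zero, so they span a space of dimension at least $3$. The base locus thus has codimension at least $3$, and $q$ restricts to a finite morphism on a general plane. A smooth conic is determined by its dual, so the image of $q^*$ also has dimension at least $2$.

Composing $q^*$ with a linear projection gives a dominant map to $\PP^2$. On a dense open set its fibres have dimension $n-2$ and bounded degree. The number of $y$ in this set with $H(y)<2Y$ and $H(q^*(y))\leq R$ is therefore
$$\ll\min\{R^3Y^{n-1},Y^{n+1}\}\leq R^{1/2}Y^{n+2/3}.$$
Summing over dyadic $R\ll Y^{2e}$, we find that the sum in \eqref{eq:M} is $O(Y^{e+n+2/3+\epsilon})$. Lemma \ref{lem:sum} now gives (2). \qed

\section{Compatibility with conjectures}\label{sec:conj}

\subsection{Batyrev--Manin}

In all our theorems the divisor $D=-K_X+\alpha F$ is big. By \cite[Lem.~4.1]{FL} we then have $a(D)=b(D)=1$, so \eqref{eq:BM} is the predicted formula.

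Let $\sigma$ be the infimum of the real $t$ for which $-K_X+tF$ is big. The conjecture asks that every $\alpha>\max\{0,\sigma\}$ be admissible. Theorem \ref{thm:HD} leaves open only those $\alpha$ with $\alpha\leq\sigma+n+1$, however large the discriminant is.

For surfaces, Riemann--Roch gives $\sigma\leq r/4-2$, and equality occurs for arbitrarily large $r$. Indeed, let $\varphi:X\to\PP^1\times\PP^1$ be a double cover branched over a smooth curve of bidegree $(2m,2)$. The first projection makes $X$ a conic bundle with $r=4m$, and
$$-K_X+\alpha F=\varphi^*\OO(\alpha+2-m,1)$$
is big precisely when $\alpha>m-2$. For such surfaces Theorem \ref{thm:surface} misses an interval of length at most $14/9$.

We have not been able to close this gap. For a del Pezzo surface, doing so is equivalent to the linear growth conjecture $N(U,H_{-K_X},B)\ll B^{1+\epsilon}$, where $U$ is as in Theorem \ref{thm:dP}. One implication is Lemma \ref{lem:kappa}. For the other, note that $H_{-K_X+\alpha F}\ll H_{-K_X}^{1+c\alpha}$ for a constant $c$, and let $\alpha\to0$, restoring curves as in the proof of Theorem \ref{thm:dP}. (When $d=1$, the singular anticanonical curves must also be removed from $U$.)

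\subsection{Batyrev--Tschinkel}

The proof of Lemma \ref{lem:sum} shows that $c_{U,H}$ is the sum of the Peyre constants of the fibres meeting $U$, and that this sum converges. It is therefore the constant proposed by Batyrev and Tschinkel \cite[\S3.5]{BT98b}, as it is in the range treated in \cite{FL}.

\end{document}
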